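\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Suspension boundaries for semidirect products]{A short construction of suspension boundaries for semidirect products with $\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault, Healy and Pietsch proved that if a torsion-free group $G$ has a $\cZ$-structure $(\oX,Z)$, then each semidirect product $G\rtimes_\phi\ZZ$ has a $\cZ$-structure whose boundary is the suspension of $Z$. We give a short proof. The compactification of $X\times\RR$ that we use is the ordinary suspension of $\oX$, and the nullity condition comes from rescaling the lines $\{x\}\times\RR$ by a function chosen in a single recursion. The argument also yields their theorems for groups with torsion and for $E\cZ$-structures, with no need for a map realizing $\phi^{-1}$.
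\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gromov boundary of a hyperbolic group and the visual boundary of a CAT(0) group are both examples of \emph{$\cZ$-boundaries}. These were defined by Bestvina \cite{Bes96} for torsion-free groups and by Dranishnikov \cite{Dra06} in general. One starts with a proper cocompact action on an absolute retract and asks for a $\cZ$-compactification in which the translates of each compact set become small. A natural problem is to decide which constructions on groups preserve the existence of such a boundary. Free and direct products were treated by Tirel \cite{Tir11}. For extensions by $\ZZ$, Guilbault, Healy and Pietsch proved the following theorem, building on Pietsch's thesis \cite{Pie18} and completing a sketch of Bestvina \cite[Ex.~3.1]{Bes96}.

\begin{theorem}[{\cite[Theorem 1.1]{GHP}}]\label{thm:main}
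Let $G$ be a torsion-free group with a $\cZ$-structure $(\oX,Z)$, and let $\phi\in\Aut(G)$. Then $G\rtimes_\phi\ZZ$ has a $\cZ$-structure $(\oY,SZ)$, where $SZ$ is the suspension of $Z$.
\end{theorem}

This theorem is the basis of their construction of $\cZ$-structures on strongly polycyclic groups, groups of polynomial growth and closed $3$-manifold groups. Our purpose is to give it a simpler proof.

The proof extends to groups with torsion, and to the \emph{$E\cZ$-structures} of Farrell and Lafont \cite{FaLa05}, in which the group also acts on the boundary. Put $X=\oX-Z$. Following \cite{GHP}, call a map $f:X\to X$ \emph{$\phi$-variant} if $f(gx)=\phi(g)f(x)$ for all $g\in G$ and $x\in X$. Such a map always exists when $G$ is torsion-free.

\begin{theorem}\label{thm:torsion}
Let $G$ be any group with a $\cZ$-structure $(\oX,Z)$, and let $\phi\in\Aut(G)$. If there is a $\phi$-variant map $f:X\to X$, then $G\rtimes_\phi\ZZ$ has a $\cZ$-structure $(\oY,SZ)$.
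\end{theorem}

\begin{theorem}\label{thm:EZ}
In Theorem \ref{thm:torsion}, suppose that $(\oX,Z)$ is an $E\cZ$-structure and that $f$ extends to a self-map of $\oX$ carrying $Z$ homeomorphically onto itself. Then $(\oY,SZ)$ can be chosen to be an $E\cZ$-structure.
\end{theorem}

These statements contain Theorems 6.1 and 7.1 of \cite{GHP}, which assume in addition a $\phi^{-1}$-variant map (see Remark \ref{rem:EZ}).

We keep the overall plan of \cite{GHP}: the group acts on a mapping telescope $Y$, one compactifies $X\times\RR$ by means of a slope $r/p(x)$, and the boundary is pulled back to $Y$. Slopes of this kind are due to Tirel \cite{Tir11}, and the comparison of a telescope with a product goes back to \cite{Gui14}. Rescaling by a homeomorphism in order to obtain nullity is an idea from \cite{GMT19} and \cite{GMS22}. The simplification has three parts.

\begin{enumerate}
\item We use the slope as a \emph{coordinate}. The compactified product is then just the suspension $S\oX$, whatever $p$ may be. There is no topology to construct, and a single formula shows that $SZ$ is a $\cZ$-set. This replaces the families of reparameterized rays in \cite[\S4]{GHP}.
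\item We define $p$ by one recursive condition, read directly from the nullity condition for $G$. No invariant metric or growth function appears. One more condition in the same recursion replaces the limit computations of \cite[\S7]{GHP}.
\item All maps between $Y$ and $X\times\RR$ come from an elementary extension lemma. We do not need West's theorem, a CW model for $X$, or a homotopy inverse for $f$.
\end{enumerate}

The paper is arranged as follows. Section \ref{sec:background} fixes definitions and states the facts about absolute retracts that we quote; no result of \cite{GHP} is used. Section \ref{sec:telescope} compares the telescope with $X\times\RR$, Section \ref{sec:suspension} places $X\times\RR$ in $S\oX$, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Theorems \ref{thm:torsion} and \ref{thm:EZ} are proved in Sections \ref{sec:torsion} and \ref{sec:EZ}.

\section{Background}\label{sec:background}

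\subsection{Groups and actions}

All spaces are locally compact, separable and metrizable, all maps are continuous, and $I=[0,1]$. We write
\[
\Gamma=G\rtimes_\phi\ZZ=\langle G,t\mid t^{-1}gt=\phi(g)\text{ for all }g\in G\rangle .
\]
Each element of $\Gamma$ has a unique expression $gt^k$ with $g\in G$ and $k\in\ZZ$.

A $G$-space is \emph{proper} if each compact set $K$ meets $gK$ for only finitely many $g$, and \emph{cocompact} if the translates of some compact set cover it. In a proper $G$-space the translates of any compact set form a locally finite family. Consequently:
\begin{enumerate}
\item[(P)] An equivariant map $a$ from a cocompact $G$-space to a proper $G$-space is proper.
\end{enumerate}
Indeed, if the translates of a compact set $C$ cover the domain, then a compact subset of the target meets only finitely many of the sets $a(gC)=ga(C)$.

\subsection{$\cZ$-sets and $\cZ$-structures}

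A closed subset $Z$ of a space $W$ is a \emph{$\cZ$-set} if some homotopy $\alpha_s:W\to W$ has $\alpha_0=\id$ and $\alpha_s(W)\subseteq W-Z$ for all $s>0$. An indexed family of subsets of a compact metric space is \emph{null} if, for each $\varepsilon>0$, all but finitely many members have diameter less than $\varepsilon$. For nonempty sets this holds exactly when every sequence of distinct indices has a subsequence along which the sets converge uniformly to a point. In particular, nullity does not depend on the metric.

\begin{definition}
A \emph{$\cZ$-structure} on $G$ is a pair $(\oX,Z)$ such that $\oX$ is a compact absolute retract (AR), $Z$ is a $\cZ$-set in $\oX$, $G$ acts properly and cocompactly on $X=\oX-Z$, and $\{gK\}_{g\in G}$ is null in $\oX$ for each compact $K\subseteq X$. It is an \emph{$E\cZ$-structure} if the action extends to $\oX$.
\end{definition}

\subsection{Absolute retracts}

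We use the following classical facts about ARs and absolute neighborhood retracts (ANRs). For the first three see \cite{Hu65}. The last follows from Hanner's domination theorem \cite{Han51}; see \cite[Lemma 3.3]{GuMo19}.

\begin{enumerate}
\item[(A1)] A map from a closed subset of a space into an AR extends over the whole space.
\item[(A2)] Being an ANR is a local property, inherited by open subsets. An ANR is an AR if and only if it is contractible, and this holds if and only if it is weakly contractible.
\item[(A3)] If $A$, $P$ and $W$ are ANRs, $A$ is closed in $P$, and $a:A\to W$ is proper, then the adjunction space $P\cup_aW$ is an ANR.
\item[(A4)] If $B$ is a $\cZ$-set in a compact space $W$ and $W-B$ is an AR, then $W$ is an AR.
\end{enumerate}

From now on $(\oX,Z)$ is a fixed $\cZ$-structure on $G$. The inclusion $X\hookrightarrow\oX$ is a homotopy equivalence, so $X$ is an AR by (A2). We also fix a compact set $E\subseteq X$ with $GE=X$.

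\section{The mapping telescope as a $(G\rtimes_\phi\ZZ)$-space}\label{sec:telescope}

In this section $G$ is torsion-free, so that its proper actions are free. The following standard lemma supplies every map we need.

\begin{lemma}\label{lem:extend}
Let $P$ be a proper cocompact $G$-space, $P_0\subseteq P$ a closed invariant subset (possibly empty), and $W$ an AR with a $G$-action. Every equivariant map $a:P_0\to W$ extends to an equivariant map $P\to W$.
\end{lemma}

\begin{proof}
Each point of $P$ has a compact neighborhood $C$ that is disjoint from its other translates. Finitely many of the closed invariant sets $GC$ cover $P$, so by induction it suffices to extend $a$ over $P_0\cup GC$ for one such $C$. Extend $a|_{P_0\cap C}$ over $C$ by (A1), and put $a(gc)=ga(c)$. The result is continuous because the translates of $C$ are locally finite.
\end{proof}

Apply the lemma with $P=X$ and $P_0=\varnothing$, taking for $W$ the space $X$ on which $g$ acts as $\phi(g)$. We obtain a $\phi$-variant map $f:X\to X$, which is proper by (P).

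The \emph{mapping telescope} $Y$ of $f$ is the quotient of $\bigsqcup_{k\in\ZZ}X\times[k,k+1]$ in which the point $(x,k+1)$ of the $k$th piece is identified with the point $(f(x),k+1)$ of the next piece. The quotient map is proper, so $Y$ is locally compact, separable and metrizable. Let $\tau:Y\to\RR$ be the second coordinate, and put
\[
X_k=\tau^{-1}(k),\qquad M_k=\tau^{-1}([k,k+1]).
\]
Thus $X_k$ is a copy of $X$ and $M_k$ is a mapping cylinder of $f$. Each finite union $M_j\cup\dots\cup M_k$ is an ANR by (A3), and it deformation retracts to $X_{k+1}$, so it is an AR. Every compact subset of $Y$ lies in the interior of such a union. Hence $Y$ is an AR by (A2).

For $(x,r)$ in the $k$th piece, define
\[
g(x,r)=(\phi^k(g)x,r),\qquad t(x,r)=(x,r+1),
\]
where $t$ maps the $k$th piece to the next one. These formulas satisfy $t^{-1}gt=\phi(g)$ and define a proper cocompact action of $\Gamma$ on the disjoint union. Since $f$ is $\phi$-variant, the action descends to $Y$, where it is again proper and cocompact. The subgroup $G$ acts properly and cocompactly on each $X_k$ and each $M_k$. On $X\times\RR$ and $Y\times I$ we let $G$ act through the first factor.

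\begin{proposition}\label{prop:maps}
There are $G$-equivariant maps
\[
v:Y\to X\times\RR,\qquad u:X\times\RR\to Y,\qquad H:Y\times I\to Y
\]
such that $v$ is proper, $H_0=\id$, $H_1=uv$, and, for every $k$,
\[
v(M_k)\subseteq X\times[k,k+1],\qquad u(X\times[k,k+1])\subseteq M_k,\qquad H(M_k\times I)\subseteq M_k .
\]
\end{proposition}

\begin{proof}
We build each map with Lemma \ref{lem:extend}, first over the integers and then over the intervals between them.

Choose equivariant maps $X_k\to X$ and extend them to maps $M_k\to X$. Together these form $v':Y\to X$, and we put $v=(v',\tau)$. The preimage under $v$ of a compact set lies in finitely many $M_k$, so $v$ is proper by (P).

For $u$, choose equivariant maps $X\times\{k\}\to X_k$ and extend them to maps $X\times[k,k+1]\to M_k$. Then $uv$ carries each $X_k$ and each $M_k$ into itself.

Finally, put $H_0=\id$ and $H_1=uv$. Extend $H$ to maps $X_k\times I\to X_k$, and then to maps $M_k\times I\to M_k$.
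\end{proof}

\section{Placing $X\times\RR$ in the suspension of $\oX$}\label{sec:suspension}

Let $S\oX$ be the quotient of $\oX\times[-\infty,\infty]$ in which the two ends are collapsed to \emph{poles} $\langle\pm\infty\rangle$, and let $\langle x,r\rangle$ denote the class of $(x,r)$. The subspace $SZ$ consists of the two poles and the points $\langle z,r\rangle$ with $z\in Z$. Hence
\[
S\oX-SZ=X\times\RR .
\]
Nothing in this section requires $G$ to be torsion-free.

\begin{lemma}\label{lem:Zset}
$SZ$ is a $\cZ$-set in $S\oX$.
\end{lemma}

\begin{proof}
Follow a $\cZ$-set homotopy for $Z$ by a contraction of $X$ to a point $x_0$. This gives a homotopy $\alpha_s:\oX\to\oX$, $s\geq0$, with $\alpha_0=\id$, with image in $X$ for $s>0$, and with $\alpha_s\equiv x_0$ for $s\geq1$. For $s\in I$ and $r\in\RR$, put
\[
\beta_s\langle x,r\rangle=\Bigl\langle\alpha_{s(1+|r|)}(x),\ \frac{r}{1+s|r|}\Bigr\rangle,\qquad
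\beta_s\langle\pm\infty\rangle=\langle x_0,\pm1/s\rangle,
\]
where $1/0=\infty$. Only continuity at the poles needs checking. As $r\to\pm\infty$ and $s\to s_0$, the second coordinate tends to $\pm1/s_0$. If $s_0=0$, this already means convergence to the pole. If $s_0>0$, the first coordinate is eventually $x_0$. Thus $\beta$ is continuous, $\beta_0=\id$, and $\beta_s(S\oX)\subseteq X\times\RR$ for $s>0$.
\end{proof}

The maps $v$ and $u$ may distort the $k$th level by an amount that grows with $|k|$. The next theorem absorbs any such growth. It plays the role of \cite[Theorem 4.2]{GHP}, whose proof likewise separates the sets near a pole from those on which $p$ is nearly constant.

\begin{theorem}\label{thm:rescale}
Let $D_k\subseteq X$, $k\in\ZZ$, be arbitrary nonempty compact sets. There is a proper map $p:X\to[1,\infty)$ such that, for the homeomorphism
\[
\sigma:X\times\RR\to X\times\RR,\qquad\sigma(x,r)=\bigl(x,\,r/p(x)\bigr),
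\]
the sets $B_{g,k}=\sigma\bigl(gD_k\times[k-1,k+1]\bigr)$, $(g,k)\in G\times\ZZ$, form a null family in $S\oX$.
\end{theorem}

\begin{proof}
Fix a metric $d$ on $\oX$ and let $\delta(x)=\min\{1,d(x,Z)\}$, with $\delta\equiv1$ if $Z$ is empty. Put $\varepsilon_1=1$. Given $\varepsilon_n$, the nullity condition for $G$ says that only finitely many of the sets $gD_k$ with $|k|\leq n^2$ have diameter at least $\varepsilon_n/2$. These sets are compact and miss $Z$. So every sufficiently small $\varepsilon_{n+1}\in(0,\varepsilon_n/2]$ has the following property:
\begin{equation}\label{eq:recursion}
\text{if }|k|\leq n^2\text{ and }\min_{gD_k}\delta\leq\varepsilon_{n+1},\text{ then }\diam gD_k<\varepsilon_n/2.
\end{equation}
Choose the $\varepsilon_n$ recursively in this way. Let $\theta:(0,1]\to[1,\infty)$ be a decreasing homeomorphism with $\theta(\varepsilon_n)=n$, and let $p=\theta\circ\delta$. This is a proper map on $X$.

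Consider a sequence of distinct pairs $(g,k)$, with the index of the sequence suppressed. We must find a subsequence along which $B_{g,k}$ converges to a point. To each pair attach the integer $n\geq0$ with
\[
n+1\leq\max_{gD_k}p<n+2 .
\]
Since $p$ and the action are proper, each value of $(k,n)$ arises from only finitely many $g$. Hence $|k|+n\to\infty$. After passing to a subsequence, one of the following cases holds throughout.

\medskip\noindent\textbf{Case 1.} $|k|>n^2$.

Then $|k|\to\infty$, and we may assume that $k$ has constant sign. For $(x,r)\in gD_k\times[k-1,k+1]$ we have
\[
\frac{|r|}{p(x)}\geq\frac{|k|-1}{\sqrt{|k|}+2}\longrightarrow\infty,
\]
so $B_{g,k}$ converges to a pole.

\medskip\noindent\textbf{Case 2.} $|k|\leq n^2$.

Then $n\to\infty$. Somewhere on $gD_k$ we have $p\geq n+1$, that is, $\delta\leq\varepsilon_{n+1}$. By \eqref{eq:recursion}, $\diam gD_k<\varepsilon_n/2$. Therefore $\delta<\varepsilon_n$, and so $n<p<n+2$, on all of $gD_k$. Pass to a subsequence along which $gD_k$ converges to a point $z\in Z$ and $k/n$ converges to some $\mu\in[-\infty,\infty]$. Uniformly for $(x,r)\in gD_k\times[k-1,k+1]$,
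\[
\frac{r}{p(x)}=\frac{k+O(1)}{n+O(1)}\longrightarrow\mu ,
\]
so $B_{g,k}$ converges to $\langle z,\mu\rangle$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $C\subseteq M_0$ be the image of $E\times[0,1]$, so that the sets $gt^kC$ cover $Y$. Take $v$, $u$ and $H$ from Proposition \ref{prop:maps}. Choose compact sets $D_k$, with $E\subseteq D_k\subseteq X$, so large that
\begin{equation}\label{eq:Dk}
vH(gt^kC\times I)\ \cup\ vu(gE\times[k,k+1])\ \subseteq\ gD_k\times[k-1,k+1]
\end{equation}
for all $g\in G$. By equivariance it is enough to arrange this for $g=1$, where the left side is compact. Let $\sigma$ and $B_{g,k}$ be given by Theorem \ref{thm:rescale}, and put
\[
w=\sigma v:Y\to X\times\RR,\qquad q=u\sigma^{-1}:X\times\RR\to Y.
\]
Then $w$ is proper and $qw=H_1$. From \eqref{eq:Dk} we get:
\begin{enumerate}
\item[(a)] if $y\in gt^kC$, then $B_{g,k}$ contains the track $wH(\{y\}\times I)$, which starts at $w(y)$;
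\item[(b)] if $a\in\sigma(gE\times[k,k+1])$, then $B_{g,k}$ contains both $a$ and $wq(a)$.
\end{enumerate}

Let $Y^+=Y\cup\{\infty\}$ be the one-point compactification, and define
\[
\oY=\{(y,w(y)):y\in Y\}\ \cup\ (\{\infty\}\times SZ)\ \subseteq\ Y^+\times S\oX .
\]
This set is closed because $w$ is proper. So $\oY=Y\sqcup SZ$ is compact and metrizable, and $Y$ is open in it. Projection to $S\oX$ extends $w$ by the identity on $SZ$. For $y_i\in Y$ and $b\in SZ$,
\begin{equation}\label{eq:conv}
y_i\to b\text{ in }\oY\quad\Longleftrightarrow\quad w(y_i)\to b\text{ in }S\oX .
\end{equation}

\begin{lemma}\label{lem:cont}
Setting $q(b)=b$ and $H_s(b)=b$ for $b\in SZ$ defines continuous maps $q:S\oX\to\oY$ and $H:\oY\times I\to\oY$.
\end{lemma}

\begin{proof}
Suppose that points $a_i\in X\times\RR$ converge to $b\in SZ$, and choose $(g_i,k_i)$ with $a_i\in\sigma(g_iE\times[k_i,k_i+1])$. The $a_i$ leave every compact subset of $X\times\RR$, so each pair occurs only finitely often. Hence $\diam B_{g_i,k_i}\to0$. By (b), $wq(a_i)\to b$, and by \eqref{eq:conv}, $q(a_i)\to b$.

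Similarly, suppose that points $y_i\in g_it^{k_i}C$ converge to $b\in SZ$. Again each pair occurs only finitely often, so $\diam B_{g_i,k_i}\to0$. By (a) and \eqref{eq:conv}, $H(y_i,s_i)\to b$ for any $s_i\in I$.
\end{proof}

\begin{proposition}\label{prop:Z}
$SZ$ is a $\cZ$-set in $\oY$.
\end{proposition}

\begin{proof}
We splice two homotopies, as in \cite[Prop.~1.6]{Fer00} and \cite[Lemma 3.1]{GuMo19}. Let $\rho(y)$ be the distance from $y$ to $SZ$ in some metric on $\oY$, and let $\beta$ be the homotopy of Lemma \ref{lem:Zset}. For $s\in I$, define
\[
\Phi_s(y)=
\begin{cases}
H_{s/\rho(y)}(y)&\text{if }s<\rho(y),\\
q\,\beta_{s-\rho(y)}\,w(y)&\text{if }s\geq\rho(y).
\end{cases}
\]
Where $s=\rho(y)>0$, both formulas give $qw(y)$. As $(y,s)\to(b,0)$ with $b\in SZ$, both tend to $b$, by Lemma \ref{lem:cont} and the compactness of $I$. So $\Phi$ is continuous, and $\Phi_0=\id$. If $0<s\leq\rho(y)$, then $\Phi_s(y)\in H(Y\times I)\subseteq Y$. If $s>\rho(y)$, then $\Phi_s(y)\in q(X\times\RR)\subseteq Y$.
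\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Gamma$ acts properly and cocompactly on the AR $Y$. By Proposition \ref{prop:Z} and (A4), $\oY$ is a compact AR in which $SZ$ is a $\cZ$-set. It remains to check nullity.

Let $\gamma_i=g_it^{k_i}$ be distinct elements of $\Gamma$, and pick $y_i\in\gamma_iC$. Since the action is proper, we may pass to a subsequence with $y_i\to b\in SZ$. By (a), $w(\gamma_iC)\subseteq B_{g_i,k_i}$, and these sets have diameters tending to $0$. By \eqref{eq:conv}, $\gamma_iC$ converges to $b$. Thus the translates of $C$ are null.

Any compact subset of $Y$ lies in a connected compact set $K$, for instance its track under a contraction of $Y$. By properness, $K\subseteq\gamma_1C\cup\dots\cup\gamma_mC$ for some $\gamma_1,\dots,\gamma_m\in\Gamma$. Connectedness gives $\diam\gamma K\leq\sum_j\diam\gamma\gamma_jC$ for all $\gamma\in\Gamma$, so the translates of $K$ are null too.
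\end{proof}

\begin{remark}
The space $\oY$ is a countable union of compact sets of dimension at most $\dim\oX+1$. So it is finite-dimensional whenever $\oX$ is, and the proof also works with Bestvina's original definition, which requires Euclidean retracts.
\end{remark}

\section{Groups with torsion}\label{sec:torsion}

Torsion-freeness entered only through Lemma \ref{lem:extend}. For general $G$, a weaker form of equivariance is enough.

\begin{definition}
A map $a:P\to W$ between $G$-spaces is \emph{almost equivariant} if for each compact $K\subseteq P$ there is a compact $D\subseteq W$ such that $a(gK)\subseteq gD$ for all $g\in G$.
\end{definition}

Equivariant maps are almost equivariant. The property is preserved by composition, by restricting the domain or target to a closed invariant subset, and by pasting along a locally finite cover by closed invariant subsets. Statement (P) holds for almost equivariant maps, with the same proof.

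The next lemma is in the spirit of the extension arguments for coarse maps in \cite{GuMo19}.

\begin{lemma}\label{lem:almost}
For an arbitrary group $G$, Lemma \ref{lem:extend} holds with ``almost equivariant'' in place of ``equivariant''.
\end{lemma}

\begin{proof}
Each point of $P$ has a finite stabilizer $L$ and an $L$-invariant compact neighborhood $N$ with $gN\cap N=\varnothing$ for $g\notin L$. As before, it suffices to extend $a$ over $P_0\cup GN$ for one such $N$.

Choose a compact $D\subseteq W$ with $a(P_0\cap gN)\subseteq gD$ for all $g$. Embed $D$ in the Hilbert cube $Q$, and use (A1) to extend the inclusion $D\to W$ to a map $e:Q\to W$. For one $g$ in each coset $gL$, use the Tietze theorem to extend
\[
g^{-1}a:P_0\cap gN\to D\subseteq Q
\]
to a map $b_g:gN\to Q$, and define $a=g\circ e\circ b_g$ on $gN$. The distinct translates of $N$ are disjoint and locally finite, so this is a continuous extension. It satisfies $a(gN)\subseteq g\,Le(Q)$ for \emph{every} $g\in G$, and $Le(Q)$ is compact. Each compact subset of $GN$ lies in finitely many translates of $N$, so the extension is almost equivariant.
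\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Form the telescope $Y$ of the given map $f$. As in Section \ref{sec:telescope}, it is an AR on which $\Gamma$ acts properly and cocompactly. With Lemma \ref{lem:almost} in place of Lemma \ref{lem:extend}, the proof of Proposition \ref{prop:maps} produces almost equivariant maps $v$, $u$ and $H$ with all the other stated properties. Section \ref{sec:proof} uses equivariance only to choose sets $D_k$ satisfying \eqref{eq:Dk}, and these exist because $vH$ and $vu$ are almost equivariant. The rest of that section applies unchanged.
\end{proof}

\section{$E\cZ$-structures}\label{sec:EZ}

To extend the action over $\oY$, we take the $D_k$ larger and the $\varepsilon_n$ smaller. Neither change affects the preceding proofs.

\begin{proof}[Proof of Theorem \ref{thm:EZ}]
The group $G$ is finitely generated, since it acts properly and cocompactly on a connected space. Let $\Sigma$ consist of $t^{-1}$ and a finite generating set for $G$. For $\gamma\in\Sigma$, define $f_\gamma:X\to X$ to be $f$ if $\gamma=t^{-1}$, and to be the action of $\gamma$ otherwise. In both cases $f_\gamma$ is proper, it satisfies
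\[
f_\gamma(gx)=(\gamma g\gamma^{-1})f_\gamma(x),
\]
and it extends to a self-map $\bar f_\gamma$ of $\oX$ that restricts to a homeomorphism of $Z$. Put $F_\gamma=f_\gamma\times\id_\RR$.

\medskip\noindent\emph{The choice of $D_k$.}
We have $\gamma(gt^kC)=(\gamma g\gamma^{-1})\gamma t^kC$ and $\gamma t^kC\subseteq M_{k-1}\cup M_k$. Since $v$ is almost equivariant, we may therefore enlarge $D_k$ so that, for all $\gamma\in\Sigma$ and $g\in G$,
\begin{equation}\label{eq:EZ}
v(\gamma gt^kC)\ \cup\ F_\gamma v(gt^kC)\ \subseteq\ (\gamma g\gamma^{-1})D_k\times[k-1,k+1].
\end{equation}

\medskip\noindent\emph{The choice of $\varepsilon_n$.}
In the proof of Theorem \ref{thm:rescale}, require also that for $\gamma\in\Sigma$ and $x\in X$, whenever one of $\delta(x)$ and $\delta(f_\gamma x)$ is at most $\varepsilon_{n+1}$, both are less than $\varepsilon_n$. Every sufficiently small $\varepsilon_{n+1}$ will do, because the set of $x$ at which one of these two functions is at least $\varepsilon_n$ is compact, and both functions are positive on it. It follows that $|p(f_\gamma x)-p(x)|\leq2$ for all $x$.

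\medskip
Now fix $\gamma\in\Sigma$. The function $\lambda(x)=p(x)/p(f_\gamma x)$ takes values in $[1/3,3]$ and extends continuously to $\oX$ with value $1$ on $Z$. Hence
\[
T\langle x,r\rangle=\langle\bar f_\gamma(x),\lambda(x)r\rangle
\]
is a continuous self-map of $S\oX$. It agrees with $\sigma F_\gamma\sigma^{-1}$ on $X\times\RR$, and on $SZ$ it is the suspension of the homeomorphism $\bar f_\gamma|_Z$.

Suppose that points $y_i\in g_it^{k_i}C$ converge to $b\in SZ$. By \eqref{eq:EZ}, the points $w(\gamma y_i)$ and $Tw(y_i)$ both lie in $B_{\gamma g_i\gamma^{-1},k_i}$. Each pair $(g_i,k_i)$ occurs only finitely often, so the diameters of these sets tend to $0$. Since $Tw(y_i)\to T(b)$, we conclude from \eqref{eq:conv} that $\gamma y_i\to T(b)$.

Thus $\gamma$ extends to a continuous bijection of the compact space $\oY$, that is, to a homeomorphism. As $\Sigma$ generates $\Gamma$, every element of $\Gamma$ extends to a homeomorphism. The extensions form an action because $Y$ is dense in $\oY$.
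\end{proof}

\begin{remark}\label{rem:EZ}
In \cite[Theorem 7.1]{GHP} one assumes a $\phi$-variant map $f$ and a $\phi^{-1}$-variant map $h$, both extending continuously over $\oX$. This implies our hypothesis. The maps $f$ and $h$ are proper, so their extensions carry $Z$ into $Z$. The composite $hf$ is equivariant, so for $x\in gE$ both $x$ and $hf(x)$ lie in $g(E\cup hf(E))$. By nullity, the extension of $hf$ is the identity on $Z$. The same holds for $fh$, and so the extension of $f$ is a homeomorphism on $Z$.
\end{remark}

\section{Further questions}

Two problems raised in \cite{GHP} remain untouched by this argument. The first is whether a $\phi$-variant map always exists when $G$ has torsion. By Theorem \ref{thm:torsion}, a positive answer would remove the torsion-free hypothesis from Theorem \ref{thm:main}. The second concerns extensions whose quotient is an arbitrary group with a $\cZ$-structure. The expected boundary is then a join, and one would need a substitute for the rescaling $\sigma$, which uses the dilations of $\RR$.

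\end{document}
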